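\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Bb{\mathbb{B}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Db{\mathbb{D}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Exp{\mathbb{E}}
\newcommand\ind{\mathbb{I}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\linf}{\ell^\infty([0,1]^d)}
\newcommand\weak{\rightsquigarrow}
\newcommand\weakM{\overset{\mathbb{P}}{\underset{M}{\rightsquigarrow}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hadamard differentiability of the copula mapping:\\ a short proof}
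\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak convergence of the empirical copula process under serial dependence
rests on a theorem of \cite{bv2013}: under the smoothness condition of
\cite{segers2012}, the copula mapping is Hadamard-differentiable. We prove
this theorem by means of a single identity, in which the candidate
derivative is evaluated at the intermediate point of the mean value
theorem. The proof needs no limit theorem for quantile functions and no
uniform Taylor expansion of the copula. It also gives a non-asymptotic
bound on the linearization error. The known consequences for the bootstrap
and for sequential processes follow.
\end{abstract}

\section{Introduction}

Consider a strictly stationary time series in $\R^d$, $d\ge2$, whose
stationary distribution function $F$ has continuous margins
$F_1,\dots,F_d$. According to \cite{sklar1959}, exactly one copula $C$
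satisfies $F(\vect x)=C(F_1(x_1),\dots,F_d(x_d))$ for all $\vect x$. Given
the empirical distribution function $F_n$ of $n$ observations and its
marginal quantile functions $F_{np}^-$, one estimates $C$ by the empirical
copula
\[
  C_n(\vect u)=F_n\big(F_{n1}^-(u_1),\dots,F_{nd}^-(u_d)\big),
  \qquad \vect u\in[0,1]^d,
\]
and bases inference on the process $\Cb_n=\sqrt n(C_n-C)$.

The functional delta method reduces the asymptotics of $\Cb_n$ to an
analytic question about the copula mapping
$\Phi:H\mapsto H(H_1^-,\dots,H_d^-)$. This approach was taken in
\cite{vw1996} and \cite{frw2004}. The latter paper requires continuous
partial derivatives $\partial_pC$ on the closed cube, which excludes most
common models. For independent observations, \cite{segers2012} showed that
it is enough for $\partial_pC$ to be continuous where $0<u_p<1$. The main
theorem of \cite{bv2013} states that $\Phi$ is Hadamard-differentiable
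under this weaker condition; the bivariate case is in \cite{buecher2011}.
Extensions are given in \cite{bsv2014}, \cite{segers2015} and
\cite{no2023}.

The arguments of \cite{segers2012,segers2015} and \cite{bv2013} combine two
uniform expansions. The first is an expansion of the marginal quantile
functions, in the manner of \cite{vervaat1972}. The second is a Taylor
expansion of $C$ at $\vect u$, in which $\partial_pC(\vect u)$ must be
compared with $\partial_pC(\vect w)$ for an intermediate point $\vect w$.
Since $\partial_pC$ need not be uniformly continuous, the cube is cut into
a boundary layer and its complement, and the two parts are estimated
separately. \cite{bv2013} join the expansions by the chain rule for three
mappings, and they treat the faces of the cube case by case. The simplest
earlier proof known to us is that of \cite{segers2015}. It covers more
general estimators and avoids the cases, but it retains both expansions and
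the boundary layer; see Lemmas 4.3 and 4.5 there.

The purpose of this note is to show that neither expansion is needed. We
leave $\partial_pC$ at the point $\vect w$ and move the other terms there.
The increment of $\Phi$ at $\vect u$ then equals the candidate derivative
at $\vect w$, up to oscillations of the perturbation. Unlike $\partial_pC$,
the candidate derivative is continuous on the closed cube, and this
finishes the proof.

Three elementary facts are borrowed from earlier work and proved again
below. They are the two-sided inequality for a quantile
\citep[equation (4.4)]{segers2015}, the mean value theorem on segments that
may touch the boundary (\citealp{segers2012};
\citealp[equation (4.9)]{segers2015}), and the continuity of the candidate
derivative \citep[Section 3]{segers2012}. What is new, as far as we know,
is their combination in the identity \eqref{eq:identity} and the resulting
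inequality \eqref{eq:bound}. Under second-order conditions on $C$, moduli
of continuity have been used to bound the linearization error by
\citet[Section 4]{segers2012} and \cite{bp2024}.

Section \ref{sec:empcop} states the theorem and its consequences for
$\Cb_n$ and the bootstrap. The whole proof is in Section \ref{sec:proof}.
Section \ref{sec:seq} deduces the sequential results. Numbered results of
\cite{bv2013} and \cite{segers2015} refer to the arXiv versions listed in
the references.

\section{The empirical copula process}\label{sec:empcop}

\subsection{Weak convergence of the empirical copula process}

Denote the time series by $(\vect X_i)_{i\in\Z}$, put
$U_{ip}=F_p(X_{ip})$, and let $G_n$ be the empirical distribution function
of $\vect U_1,\dots,\vect U_n$. We write $\linf$ for the bounded functions
on the cube with the supremum norm $\|\cdot\|_\infty$, and $|\cdot|$ for
the maximum norm on $\R^d$. The vector $\vect u^{(p)}$ has $p$-th entry
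$u_p$ and all other entries equal to $1$. Let $\Db_0$ consist of the
continuous functions on $[0,1]^d$ that vanish at $(1,\dots,1)$ and at every
point with a zero coordinate. Our two assumptions are those of
\cite{bv2013}, where many time series models satisfying the first one are
listed.

\begin{cond}\label{cond:weak}
In $\linf$ we have $\Bb_n=\sqrt n(G_n-C)\weak\Bb_C$, where $\Bb_C$ is a
tight, centered Gaussian field with paths in $\Db_0$.
\end{cond}

\begin{cond}\label{cond:pd}
For each $p\in\{1,\dots,d\}$, the derivative $\partial_pC$ exists and is
continuous on the set $\{\vect u\in[0,1]^d: 0<u_p<1\}$.
\end{cond}

We set $\partial_pC(\vect u)=0$ if $u_p\in\{0,1\}$. A copula is
nondecreasing and $1$-Lipschitz in each variable, so
$0\le\partial_pC\le1$ everywhere. Hence
\[
  (Lf)(\vect u)=f(\vect u)-\sum_{p=1}^d\partial_pC(\vect u)\,f(\vect u^{(p)})
\]
defines a bounded linear operator $L$ on $\linf$.

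Let $\Db_\Phi$ be the set of distribution functions $H$ of probability
measures on $[0,1]^d$ whose margins satisfy $H_p(0)=0$. The generalized
inverse is $H_p^-(y)=\inf\{x:H_p(x)\ge y\}$ for $0<y\le1$, and
$H_p^-(0)=\sup\{x:H_p(x)=0\}$. With
$H^-(\vect u)=(H_1^-(u_1),\dots,H_d^-(u_d))$, the copula mapping is
\[
  \Phi:\Db_\Phi\to\linf,\qquad \Phi(H)=H\circ H^-.
\]
Note that $\Phi(C)=C$. Recall that a mapping $\phi$ from a subset of a
normed space into a normed space is Hadamard-differentiable at $\theta$
tangentially to a subspace $T$ if there is a continuous linear map
$\phi'_\theta$ with
\[
  t_n^{-1}\{\phi(\theta+t_n\alpha_n)-\phi(\theta)\}\to\phi'_\theta(\alpha)
\]
whenever $0\ne t_n\to0$, $\alpha_n\to\alpha\in T$, and
$\theta+t_n\alpha_n$ lies in the domain of $\phi$. The following is Theorem
2.4 of \cite{bv2013}.

\begin{theorem}\label{theo:main}
Under Condition \ref{cond:pd}, the mapping $\Phi$ is
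Hadamard-differentiable at $C$ tangentially to $\Db_0$, with derivative
$\Phi'_C=L$.
\end{theorem}

To pass to stochastic processes we use the functional delta method
\citep[Theorem 3.9.4]{vw1996}. It says that, for $\phi$ as above and random
elements $\theta_n$ of its domain, $\sqrt n(\theta_n-\theta)\weak Z$ with
$Z$ tight and $T$-valued implies
$\sqrt n\{\phi(\theta_n)-\phi(\theta)\}\weak\phi'_\theta(Z)$.

\begin{corollary}\label{cor:weak}
Under Conditions \ref{cond:weak} and \ref{cond:pd}, we have
$\Cb_n\weak\Gb_C=L\Bb_C$ in $\linf$.
\end{corollary}

\begin{proof}
Almost surely, $U_{ip}>0$ and $X_{ip}=F_p^-(U_{ip})$ for all $i,p$. On this
event $G_n\in\Db_\Phi$, and $X_{ip}\le X_{jp}$ holds if and only if
$U_{ip}\le U_{jp}$. The quantiles $F_{np}^-(y)$ and $G_{np}^-(y)$ are order
statistics of the same rank. Therefore $C_n=\Phi(G_n)$, and the delta
method applies.
\end{proof}

\subsection{Bootstrapping the empirical copula process}

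Let $M=(M_1,\dots,M_n)$ be nonnegative random weights with sum $n$, drawn
independently of the data. Define $F_{n,b}$, $G_{n,b}$ and $C_{n,b}$ like
$F_n$, $G_n$ and $C_n$, but with mass $M_i/n$ on the $i$-th observation.
Following \cite{kosorok2008}, we write $Z_n\weakM Z$ if
\[
  \sup_f|\Exp_Mf(Z_n)-\Exp f(Z)|\to0
  \quad\text{and, for each $f$,}\quad
  \Exp_Mf(Z_n)^*-\Exp_Mf(Z_n)_*\to0
\]
in outer probability. Here $f$ ranges over the $1$-Lipschitz functions
bounded by $1$, $\Exp_M$ integrates over the weights, and the asterisks
denote measurable majorants and minorants.

\begin{corollary}\label{cor:boot}
Assume Conditions \ref{cond:weak} and \ref{cond:pd}. If
$\sqrt n(G_{n,b}-G_n)\weakM\Bb_C$ in $\linf$, then
$\sqrt n(C_{n,b}-C_n)\weakM\Gb_C$ in $\linf$.
\end{corollary}

\begin{proof}
Theorem 12.1 in \cite{kosorok2008} adds the following to the delta method.
If $\theta_{n,b}$ lies in the domain of $\phi$, is a measurable function of
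the weights for fixed data, and satisfies
$\sqrt n(\theta_{n,b}-\theta_n)\weakM Z$, then
$\sqrt n\{\phi(\theta_{n,b})-\phi(\theta_n)\}\weakM\phi'_\theta(Z)$. In our
case $G_{n,b}$ depends continuously on $M$. As in the previous proof,
$G_{n,b}\in\Db_\Phi$ and $C_{n,b}=\Phi(G_{n,b})$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

For $f\in\linf$, let
$\omega(f,\delta)=\sup\{|f(\vect x)-f(\vect y)|:|\vect x-\vect y|\le\delta\}$.

\begin{proposition}\label{prop:bound}
Assume Condition \ref{cond:pd}. Let $H\in\Db_\Phi$, $h=H-C$ and
$\delta=\|h\|_\infty$. Then
\begin{equation}\label{eq:bound}
  \|\Phi(H)-C-Lh\|_\infty\le(d+1)\,\omega(h,\delta)+\omega(Lh,\delta).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\delta>0$. Fix $\vect u\in[0,1]^d$, and put
$\vect v=H^-(\vect u)$ and $h_p(x)=H_p(x)-x$, so that
$h_p(x_p)=h(\vect x^{(p)})$. Both cases in the definition of $H_p^-$ give
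$H_p(v_p-)\le u_p\le H_p(v_p)$, where a left limit at $0$ means the value
at $0$. Subtracting $v_p$, we get
\begin{equation}\label{eq:quantile}
  h_p(v_p-)\le u_p-v_p\le h_p(v_p),
  \qquad\text{and in particular}\qquad |\vect u-\vect v|\le\delta .
\end{equation}

On the open segment from $\vect v$ to $\vect u$, each coordinate either is
constant or stays in $(0,1)$. By Condition \ref{cond:pd}, $C$ is
continuously differentiable there as a function of the coordinates that
move. The mean value theorem thus gives a point
$\vect w=\vect v+\lambda(\vect u-\vect v)$, $0<\lambda<1$, with
$C(\vect u)-C(\vect v)=\sum_p\partial_pC(\vect w)(u_p-v_p)$. Since
$\Phi(H)(\vect u)=C(\vect v)+h(\vect v)$, it follows that
\begin{equation}\label{eq:identity}
  \Phi(H)(\vect u)-C(\vect u)-(Lh)(\vect w)
  =\{h(\vect v)-h(\vect w)\}
  +\sum_{p=1}^d\partial_pC(\vect w)\{h_p(w_p)-(u_p-v_p)\}.
\end{equation}

As $|\vect w-\vect v|<\delta$, both $h_p(v_p-)$ and $h_p(v_p)$ are within
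$\omega(h,\delta)$ of $h_p(w_p)$. By \eqref{eq:quantile}, so is $u_p-v_p$.
Hence each of the $d+1$ terms on the right of \eqref{eq:identity} is at
most $\omega(h,\delta)$ in absolute value. Finally,
$|(Lh)(\vect w)-(Lh)(\vect u)|\le\omega(Lh,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\alpha\in\Db_0$. The product
$\partial_pC(\vect u)\,\alpha(\vect u^{(p)})$ is continuous where
$0<u_p<1$, by Condition \ref{cond:pd}. It is also continuous where
$u_p\in\{0,1\}$, because the first factor is bounded and the second is
continuous and vanishes there. So $\alpha$ and $L\alpha$ are continuous on
$[0,1]^d$, hence uniformly continuous.

Now let $0\ne t_n\to0$ and $\alpha_n\to\alpha$ with
$C+t_n\alpha_n\in\Db_\Phi$, and put
$\delta_n=|t_n|\,\|\alpha_n\|_\infty\to0$. Dividing \eqref{eq:bound} by
$|t_n|$ gives
\[
  \big\|t_n^{-1}\{\Phi(C+t_n\alpha_n)-\Phi(C)\}-L\alpha_n\big\|_\infty
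  \le(d+1)\,\omega(\alpha_n,\delta_n)+\omega(L\alpha_n,\delta_n).
\]
The right-hand side tends to $0$, because $\alpha_n\to\alpha$ and
$L\alpha_n\to L\alpha$ uniformly and both limits are uniformly continuous.
The difference quotients therefore converge to $L\alpha$.
\end{proof}

\begin{remark}
Taking $H=G_n$ in \eqref{eq:bound} shows that, almost surely,
\[
  \|\Cb_n-L\Bb_n\|_\infty\le(d+1)\,\omega(\Bb_n,\delta_n)+\omega(L\Bb_n,\delta_n),
  \qquad \delta_n=\|G_n-C\|_\infty .
\]
This holds for every $n$ and requires no assumption on the serial
dependence.
\end{remark}

\section{The sequential empirical copula process}\label{sec:seq}

For completeness we deduce the sequential results, along the lines of
\citet[Section 3]{bv2013}. For $s\in[0,1]$, put
$C^{\#}(s,\vect u)=sC(\vect u)$ and
$G_n^{\#}(s,\vect u)=n^{-1}\sum_{i\le sn}\ind\{\vect U_i\le\vect u\}$. The
processes of interest, the first of which goes back to
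\cite{rueschendorf1976}, are
\begin{align*}
  \Cb_n^{\#}(s,\vect u)&=n^{-1/2}\sum_{i=1}^{\lfloor sn\rfloor}
    \big(\ind\{\vect X_i\le F_n^-(\vect u)\}-C(\vect u)\big),\\
  \Cb_n^{+}(s,\vect u)&=n^{-1/2}\sum_{i=1}^{\lfloor sn\rfloor}
    \big(\ind\{\vect X_i\le F_n^-(\vect u)\}-C_n(\vect u)\big).
\end{align*}
Let $\Db_0^{\#}$ be the space of continuous functions $\alpha$ on
$[0,1]^{d+1}$ with $\alpha(0,\cdot)=0$ and $\alpha(s,\cdot)\in\Db_0$ for
all $s$.

\begin{cond}\label{cond:seq}
In $\ell^\infty([0,1]^{d+1})$ we have
$\sqrt n(G_n^{\#}-C^{\#})\weak\Bb_C^{\#}$, where $\Bb_C^{\#}$ is a tight,
centered Gaussian field with paths in $\Db_0^{\#}$.
\end{cond}

For $H^{\#}\in\ell^\infty([0,1]^{d+1})$ such that $H=H^{\#}(1,\cdot)$
belongs to $\Db_\Phi$, define
\[
  \Gamma(H^{\#})(s,\vect u)=H^{\#}(s,H^-(\vect u)),\qquad
  \Psi(H^{\#})(s,\vect u)=\Gamma(H^{\#})(s,\vect u)-s\,\Phi(H)(\vect u).
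\]

\begin{theorem}\label{theo:seq}
a) For every copula $C$, the mapping $\Psi$ is Hadamard-differentiable at
$C^{\#}$ tangentially to the continuous functions, with
\[
  \Psi'_{C^{\#}}(\alpha)(s,\vect u)=\alpha(s,\vect u)-s\,\alpha(1,\vect u).
\]
b) Under Condition \ref{cond:pd}, the mapping $\Gamma$ is
Hadamard-differentiable at $C^{\#}$ tangentially to $\Db_0^{\#}$, with
\[
  \Gamma'_{C^{\#}}(\alpha)(s,\vect u)
  =\alpha(s,\vect u)-s\sum_{p=1}^d\partial_pC(\vect u)\,\alpha(1,\vect u^{(p)}).
\]
\end{theorem}

\begin{proof}
Let $H_n^{\#}=C^{\#}+t_n\alpha_n$ lie in the domain, where $0\ne t_n\to0$
and $\alpha_n$ converges uniformly to a continuous $\alpha$. Write
$H_n=H_n^{\#}(1,\cdot)$. We have $\Psi(C^{\#})=0$, and the terms containing
$C$ cancel in $\Psi(H_n^{\#})$, so that
\[
  t_n^{-1}\Psi(H_n^{\#})(s,\vect u)
  =\alpha_n(s,H_n^-(\vect u))-s\,\alpha_n(1,H_n^-(\vect u)).
\]
Inequality \eqref{eq:quantile} uses no smoothness of $C$, and it shows that
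$H_n^-(\vect u)\to\vect u$ uniformly. Part a) follows by uniform continuity
of $\alpha$. For part b), write
$\Gamma(H_n^{\#})=\Psi(H_n^{\#})+s\,\Phi(H_n)$. Apply part a) to the first
summand and Theorem \ref{theo:main}, with direction
$\alpha(1,\cdot)\in\Db_0$, to the second.
\end{proof}

\begin{remark}
Theorem 3.2 a) in the 2011 version of \cite{bv2013} names no tangent space,
but its proof uses continuity of $\alpha$, and this cannot be dropped. Take
$\alpha(1,\vect x)=x_1^2x_2\cdots x_d-C(\vect x)$ and
$\alpha(s,\vect x)=\ind\{x_1>1/2\}$ for $s<1$. For $0<t<1$, the function
$H=C+t\alpha(1,\cdot)$ lies in $\Db_\Phi$ and has $H_1^-(1/2)>1/2$. At
$s=0$ and $u_1=1/2$ the difference quotient thus equals $1$, whereas the
formula in a) gives $0$.
\end{remark}

\begin{corollary}
Assume Condition \ref{cond:seq}. Then
$\Cb_n^+\weak\Psi'_{C^{\#}}(\Bb_C^{\#})$ in $\ell^\infty([0,1]^{d+1})$. If
Condition \ref{cond:pd} holds as well, then
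$\Cb_n^{\#}\weak\Gamma'_{C^{\#}}(\Bb_C^{\#})$ in the same space.
\end{corollary}

\begin{proof}
Use $|\lfloor sn\rfloor-sn|\le1$ and the rank argument in the proof of
Corollary \ref{cor:weak}. Almost surely, $\Cb_n^+$ and $\Cb_n^{\#}$ are
then within $n^{-1/2}$ of $\sqrt n\{\Psi(G_n^{\#})-\Psi(C^{\#})\}$ and
$\sqrt n\{\Gamma(G_n^{\#})-\Gamma(C^{\#})\}$, respectively, in supremum
norm. The delta method gives both limits.
\end{proof}

\end{document}
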